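\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\G{\mathcal{G}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\CH{\textup{\textsf{CH}}}
\def\CCD{\textup{\textsf{CCD}}}
\def\DET{\textup{\textsf{Det}}}
\def\Esc{\textup{\textsf{Esc}}}
\def\SJ{\textup{\textsf{SJ}}}
\def\CR{\textup{\textsf{CR}}}
\def\WCR{\textup{\textsf{WCR}}}
\def\dom{\operatorname{dom}}
\def\sect{\operatorname{sc}}

\begin{document}
\title[The weakest problem across the abyss]{The weakest problem across the abyss in Kleene's computability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
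Operations on real functions tend either to be computable, in the sense of Kleene's S1-S9, from a functional of type two, or to be hard enough to witness the uncountability of the reals. Sanders calls this divide an \emph{abyss}. We prove a general theorem behind it. To every problem we attach a transfinite game of questions and replies, timed by a rational clock. Provably in $\ZFC$, one player has a winning strategy exactly when the problem is solvable from a type two functional, and the other exactly when the problem computes one fixed \emph{escape functional}, relative to a type two oracle. Assuming large cardinals, every projective problem therefore falls under one of these two cases. This dichotomy fails in $L$. The escape functional is strictly weaker than weak Cantor realisers, and under the continuum hypothesis it is equivalent to Gandy's superjump. If moreover definable games of length $\omega_{1}$ are determined, the definable total functionals of type three are well-ordered by computability modulo type two oracles, with the superjump in second place.
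\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Kleene's schemes S1-S9 (\cite{Kle}) allow us to compute with arbitrary functions on the reals, without first coding them. In this framework, Sanders (\cite{San}) has exhibited many pairs of operations that are close as mathematics and far apart as computations. For instance, the quantifier $\exists^{2}$ finds the supremum of a quasi-continuous function. For cliquish functions, none of the functionals $\mathsf{S}_{k}^{2}$ deciding $\Pi_{k}^{1}$-formulas does so.

Nearly all hard operations in \cite{San} compute a \emph{Cantor realiser}, which produces a real outside a given countable set, and Sanders suggests that the uncountability of $\R$ is the weakest source of such hardness. He ends with an informal explanation of the `abyss' between the two kinds of operation. The evidence for this picture, there and in \cite{NS1, NS2, NS3}, concerns particular functionals, which leaves the following question.
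\begin{center}
\emph{What decides on which side of the abyss a problem lies,\\ and is there a weakest problem on the far side?}
\end{center}

We answer both parts. A \emph{problem} $P$ has type two functionals as instances and reals as solutions; it may be partial and multi-valued. We call $P$ \emph{tame} if it can be solved computably in some functional of type two. We write $Q\leq P$ if $Q$ can be solved from any realiser of $P$ and a fixed functional of type two. Section~\ref{probs} has the exact definitions.

For $F$ of type two, let $\sect(F)$ be the countable set of reals computable in $F$ and $\exists^{2}$, and let $F'$ be the associated jump, a real outside $\sect(F)$. The \emph{escape functional} is the partial functional
\begin{equation}\label{esc}
\Esc(F, H_{F}):=F', \quad\text{where}\quad H_{F}(x):=\begin{cases} 0 & \text{if } x\in \sect(F),\\ F' & \text{otherwise.}\end{cases}
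\end{equation}
Thus the input displays the answer at all but countably many points, and the whole difficulty is to find one such point.

We also introduce a game $\G(P)$. One player, Solver, asks for values of an instance of $P$, and the other, Spoiler, makes up the replies. Play may continue transfinitely, but Solver has to stamp his moves with rational times that increase \emph{continuously}. Our main theorem is provable in $\ZFC$ and puts no restriction on $P$.

\begin{thm}\label{main}
The following hold for every problem $P$.
\begin{enumerate}
\item[(a)] Solver has a winning strategy in $\G(P)$ if and only if $P$ is tame.
\item[(b)] Spoiler has a winning strategy in $\G(P)$ if and only if $\Esc\leq P$.
\end{enumerate}
\end{thm}

The next theorem uses two known determinacy axioms, recalled in Section \ref{axioms}. The axiom $\CCD$ follows from large cardinal hypotheses, and $\DET$ is consistent relative to such hypotheses.

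\begin{thm}[Dichotomy]\label{dich}
Assume $\CCD$ and let $P$ be a projective problem, or assume $\DET$ and let $P$ be any definable problem. Then exactly one of the following holds: $P$ is tame, or $\Esc\leq P$.
\end{thm}

Under these axioms the abyss is therefore a true gap, with $\Esc$ at its far edge. We complete the picture as follows.
\begin{itemize}
\item Some hypothesis beyond $\ZFC$ is needed. In $L$, the dichotomy fails for a projective problem about Borel functions. The dichotomy for all definable problems yields an inner model with a measurable cardinal (Section \ref{limits}).
\item Cantor realisers do not mark the edge. The functional $\Esc$ is strictly below even weak Cantor realisers. Under the continuum hypothesis $\CH$, it is equivalent to Gandy's superjump, and dropping the continuity of the clock characterises the problems that compute a Cantor realiser (Section~\ref{cantor}).
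\item Under $\CH+\DET$, the degrees of the total type three functionals definable in finite type arithmetic are well-ordered (Section \ref{wo}).
\end{itemize}

\begin{rem}[Earlier work]
One type lower, Grilliot (\cite{Gri}) showed that the effectively discontinuous functionals are those that compute $\exists^{2}$. Hartley developed analogues at type three. Under $\CH$, a total functional that is not countably based computes $\exists^{3}$ relative to a type two oracle, and the superjump can be characterised via a form of effective discontinuity (\cite{Har1, Har2}). Normann (\cite{Nor}) characterised computability in non-monotone induction by means of transfinite sequential procedures.

The model for Theorems \ref{main} and \ref{dich} is Brattka's theorem (\cite{Bra}) that the axiom of determinacy yields a weakest discontinuous problem in the continuous Weihrauch lattice. His proof builds on the games of Nobrega and Pauly (\cite{NP}), and we borrow from it the diagonalisation via the recursion theorem. Those games have length $\omega$, their instances are reals, and a Weihrauch reduction calls its oracle once. In our setting, computations are transfinite, a play determines only a countable part of an instance, and oracle calls may be nested. These three points are dealt with by the clock, the functional $H_{F}$, and Theorem \ref{transfer}, respectively.
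\end{rem}

\subsection{Preliminaries and definitions}
We fix our conventions on computability (Section \ref{kleene}), define problems and reductions (Section \ref{probs}), and state the determinacy axioms (Section \ref{axioms}). We work in $\ZFC$ and display any further hypothesis.

\subsubsection{Kleene's computability theory}\label{kleene}
A \emph{real} is an element of $\B:=\N^{\N}$. We write $0$ also for the zero sequence, and $(x)_{n}$ for the $n$-th real coded by $x$. A \emph{type two functional} is a total map $\B\to\B$, coded as an object of pure type as usual.

`Computable' refers to S1-S9, and \textbf{the quantifier $\exists^{2}$ is always a tacit oracle}. In particular, $\B$, $\R$, and $[0,1]$ are in computable bijection. The computation of a real \emph{converges} if all its coordinates do; applying $\exists^{2}$ to the real expresses this as the convergence of a single computation.

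We use the following standard tools (see \cite{Gan} and \cite[Ch.\ 5]{LN}), which are uniform in all oracles and parameters.
\begin{itemize}
\item The recursion theorem and the substitution of computable functionals.
\item \emph{Effective transfinite recursion}: a recursion with computable steps along a given well-ordering of a subset of $\N$ or $\Q$ is computable.
\item \emph{Gandy selection}: for oracles of type at most two, if $\{e\}(F,x,n)$ converges for some $n\in\N$, then one can compute such an $n$ from $e$, $F$, and $x$.
\end{itemize}
The set $\sect(F)$ consists of the reals $\lambda n.\{e\}(F,n)$ that converge, and $F'$ is the characteristic function of $\{\langle e,n,v\rangle:\{e\}(F,n)=v\}$. Note that $F'\neq 0$ and $F'\notin\sect(F)$.

\subsubsection{Some definitions}\label{probs}
First of all, we say what is to be computed.
\begin{defi}
A \emph{problem} $P$ assigns a non-empty set $P(I)\subseteq\B$ of \emph{solutions} to each \emph{instance} $I$ in some set $\dom P$ of type two functionals. A \emph{realiser} of $P$ is a map $\Psi$ on $\dom P$ with $\Psi(I)\in P(I)$.
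\begin{itemize}
\item $P$ is \emph{solvable in $G$} if there is $e$ with $\lambda n.\{e\}(G,I,n)\in P(I)$ for all $I\in\dom P$. It is \emph{tame} if it is solvable in some $G$ of type two.
\item $Q\leq P$ if there are $e$ and $G$ of type two such that $\lambda n.\{e\}(\Psi,G,I,n)\in Q(I)$ for all realisers $\Psi$ of $P$ and all $I\in\dom Q$.
\end{itemize}
An application of $\Psi$ via S8 converges just when its argument is total and in $\dom P$.
\end{defi}
The relation $\leq$ is transitive by substitution, and its equivalence classes are called \emph{degrees}. Every total or partial functional of type three on total inputs is a problem, once its arguments are packed into one instance.

Secondly, besides $\Esc$ from \eqref{esc}, we need the following problems.
\begin{itemize}
\item $\SJ$ maps every $F$ to $F'$. This is Gandy's \emph{superjump} (\cite{Gan}), up to equivalence.
\item $\CR$: given the characteristic function of $A\subseteq\B$ and $Y:\B\to\N$ injective on $A$, find a real outside $A$. Its realisers are the \emph{Cantor realisers}.
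\item $\WCR$ is the restriction of $\CR$ to the case where $Y$ maps $A$ onto $\N$. Its realisers are the \emph{weak Cantor realisers}.
\end{itemize}

Thirdly, we measure the complexity of a problem as follows.
\begin{defi}\label{cert}
A \emph{certificate} for $P$ is a pair $(d,y)$, where $d$ is a countable partial function from $\B$ to $\B$ and $y\in P(I)$ for every instance $I\supseteq d$. The problem $P$ is \emph{projective} if the set of certificates and the set of those $d$ that extend to an instance are projective, where $d$ is coded by any enumeration. It is \emph{definable} if it is definable from ordinals and a real.
\end{defi}
For example, $P$ is projective if its instances are Borel functions and the relation `$a$ is a Borel code of an instance with solution $y$' is projective. This covers finding suprema or points of continuity for semi-continuous, bounded variation, and Baire~$n$ functions. Of course, the Borel code is not part of the input.

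\subsubsection{Some determinacy axioms}\label{axioms}
Let $C$ be a set of countable transfinite sequences of reals. In round $\alpha$ of the \emph{continuously coded game} with payoff $C$, players I and II alternate natural numbers to build a real $y_{\alpha}$. The game ends at the first $\alpha$ such that $y_{\alpha}(0)=y_{\beta}(0)$ for some $\beta<\alpha$, and I wins if $(y_{\beta})_{\beta\leq\alpha}\in C$. The \emph{labels} $y_{\beta}(0)$ allow us to code a play by one real.
\begin{itemize}
\item $\CCD$: all continuously coded games whose payoff is $\boldsymbol{\Sigma}^{1}_{2}$ in the codes are determined.
\item $\DET$: all games of length $\omega_{1}$ on $\N$ whose payoff is definable from ordinals and a real are determined.
\end{itemize}
By work of Neeman (\cite[Ch.\ 3]{Nee1}, \cite{Nee2}), $\CCD$ holds if every real belongs to an iterable class model $M$ with cardinals $\kappa<\delta<\delta'$ such that $V_{\delta'+1}^{M}$ is countable and, in $M$, the cardinals $\delta,\delta'$ are Woodin and $\kappa$ is $(\delta+1)$-strong. Forcing $\CH$ without adding reals preserves $\CCD$, as it adds no plays.

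By work of Neeman and Woodin (\cite[Ch.\ 7]{Nee1}; see \cite[Theorem 5]{Mul}), $\ZFC+\DET$ has a model if there is an iterable class model with a Woodin limit of Woodin cardinals that is countable in $V$. The model obtained also satisfies $\CH$. Our proofs use only the two axioms themselves.

\section{Main results}
We show that Kleene computations are transfinite processes running in rational time (Section \ref{time}) and deduce the two halves of Theorem \ref{main} (Sections \ref{near} and \ref{far}). Sections \ref{limits}-\ref{wo} contain the dichotomy and the further results listed above.

\subsection{Computations in rational time}\label{time}
First of all, we define our processes.
\begin{defi}
A \emph{history} is a map $h$ into $\B$ whose domain is a set of rationals, called \emph{times}, that is well-ordered by $<$. We identify $h$ with a canonical real code. A rational is \emph{legal} after $h$ if it exceeds all times of $h$ and, when $h$ is non-empty and has no last time, equals their supremum.

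A \emph{process} is a partial map $\Gamma$ sending a history $h$ either to `stop' or to an \emph{entry} $(q,z)\in\Q\times\B$ with $q$ legal after $h$. Its \emph{run} starts with $h_{0}=\emptyset$ and takes unions at limits. \emph{Step $\alpha$} puts $h_{\alpha+1}=h_{\alpha}\cup\{\Gamma(h_{\alpha})\}$, unless $\Gamma(h_{\alpha})$ is `stop', in which case the run ends with $h_{\infty}:=h_{\alpha}$. We require $\Gamma$ to be defined on each $h_{\alpha}$.
\end{defi}
Every run stops at a countable stage, as its times are distinct rationals. The next lemma is where the continuity of the clock is used.

\begin{lem}\label{runs}
Let $\Gamma$ be a process computable in $F$ of type two. The following hold uniformly in $F$ and an index for $\Gamma$.
\begin{enumerate}
\item[(a)] There is a partial $F$-computable $\varphi$, defined exactly on the times of $h_{\infty}$, such that $\varphi(q)$ is the restriction of $h_{\infty}$ to times $\leq q$.
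\item[(b)] If $h_{\infty}$ has a last time, then $h_{\infty}$ is computable in $F$.
\item[(c)] In all cases, $h_{\infty}$ is computable in $F'$.
\item[(d)] From $F$ and a code for $\alpha<\omega_{1}$, one can compute the first $\alpha$ steps of the run and decide whether it stops within that many steps.
\end{enumerate}
\end{lem}
\begin{proof}
We define $\varphi$ by the recursion theorem. Given $q\in\Q$, consider the following countably many ways of producing a history $h$.
\begin{itemize}
\item Take $h=\emptyset$.
\item For a fixed rational $c<q$, compute $h=\varphi(c)$.
\item For each $n$, use Gandy selection to find a rational $c_{n}\in(q-2^{-n},q)$ such that $\varphi(c_{n})$ converges, and compute $h=\bigcup_{n}\varphi(c_{n})$.
\end{itemize}
Each way gives a procedure: produce $h$, computing in full all values of $\varphi$ involved; return $h\cup\{\Gamma(h)\}$ if $\Gamma(h)$ is an entry with time $q$; diverge otherwise. To compute $\varphi(q)$, select a convergent procedure and then run it.

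Suppose $\varphi(q)$ converges. The values of $\varphi$ used to produce $h$ come from subcomputations, so by induction on the rank of the computation they are initial segments of $h_{\infty}$. Hence $h=h_{\alpha}$ for some $\alpha$. It follows that $q$ is a time of $h_{\infty}$ and that $\varphi(q)$ is correct.

Conversely, $\varphi(q)$ converges for each time $q$ of $h_{\infty}$, by induction along these times. The three ways apply at the first step, at successor steps, and at limit steps, respectively. In the last case we use that $q$ is the supremum of the earlier times. This proves (a).

For (b), select $q$ such that $\varphi(q)$ converges and $\Gamma(\varphi(q))$ is `stop'. For (c), the graph of $\varphi$ can be read off from $F'$. Item (d) is effective transfinite recursion.
\end{proof}

Secondly, we turn computations with type two oracles into processes. The ingredients are classical, namely the Kleene-Brouwer ordering and Moschovakis' witnesses to divergence (\cite{Mos}).

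A \emph{call} is an index together with its arguments. By inspection of S1-S9, a well-formed call has a list of immediate subcalls of length $0$, $1$, $2$, or $\omega$. Each subcall is determined by the values of the earlier ones, and all these values together determine the value of the call. Length $\omega$ occurs for S8, where the values form the real to which an oracle is applied.

To \emph{evaluate} $\lambda n.\{e\}(F,n)$, we treat it as a root with subcalls $\{e\}(F,n)$ for $n\in\N$, and we address iterated subcalls by \emph{nodes} $s\in\N^{<\N}$. One step goes as follows. Start at the root and keep passing to the first subcall not yet evaluated. On reaching a node all of whose subcalls are evaluated, evaluate that node. The evaluation \emph{halts} once the root is evaluated. It \emph{breaks down} if some descent is infinite or meets an ill-formed call. In both cases it stops.

We assign rational intervals $[l_{s},r_{s}]$ to nodes. The root gets $[0,1]$. The children of $s$ get consecutive intervals starting at $l_{s}$, with $\frac12,\frac14,\dots$ times the length of $[l_{s},r_{s}]$. The evaluation of $s$ is recorded, together with its value, at time $r_{s}$.

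\begin{lem}\label{eval}
The evaluation of $\lambda n.\{e\}(F,n)$ is a process, computable uniformly in $e$ and $F$. It halts if and only if this real converges, and then yields that real. Its times are legal even if the oracle values are supplied arbitrarily.
\end{lem}
\begin{proof}
A step, including the test for breakdown, is arithmetical in the history apart from at most one use of $F$. By induction on steps, evaluated nodes get their correct values. If the real converges, then every descent follows the well-founded subcomputation relation. So there is no breakdown, and the evaluation halts as there are only countably many nodes.

For legality, let $s$ be the node now being evaluated and $t$ a node evaluated earlier. Then $t$ is not an initial segment of $s$. Nor does $t$ branch off to the right of $s$, since the descent to $t$ would then have skipped an unevaluated initial segment of $s$. So $t$ extends either a child of $s$ or a left sibling of an initial segment of $s$. Call this child or sibling $u$. Then $u$ has been evaluated and $r_{t}\leq r_{u}<r_{s}$.

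If $s$ has finitely many subcalls, then there are finitely many such $u$, so the history is empty or has a last time. Otherwise the times of the children of $s$ converge to $r_{s}$. In both cases $r_{s}$ is legal.
\end{proof}

\subsection{The near side of the abyss}\label{near}
We define our game and prove item (a) of Theorem \ref{main} in a form that keeps track of the oracle.

\begin{defi}
In each round of the game $\G(P)$, Solver names a legal time and then either \emph{asks} a sequence of reals $(x_{n})_{n\in\N}$ or \emph{answers} with a real $y$. In the first case, Spoiler \emph{replies} with a sequence of reals $(z_{n})_{n\in\N}$. Positions are thus histories. The play ends when Solver answers, or by \emph{time-out} at a limit stage where no time is legal.

An instance $I$ of $P$ \emph{fits} a position if $I(x_{n})=z_{n}$ for all questions and replies in it. Spoiler wins a finished play if some instance $I$ fits it and, in case there is an answer $y$, satisfies $y\notin P(I)$. Otherwise Solver wins.

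The \emph{loose game} $\G^{*}(P)$ is the same, except that every rational exceeding all earlier times is legal.
\end{defi}
We say that a player \emph{wins a game} if that player has a winning strategy. In a \emph{dummy round}, Solver asks only the real $0$. We often use the following fact about either game.
\begin{equation}\label{fit}
\text{\emph{Some instance fits any position reached by a winning strategy for Spoiler.}}
\end{equation}
Indeed, such a position is finished or can be finished at once by an answer.

\begin{thm}\label{solver}
For $G$ of type two, $P$ is solvable in $G$ if and only if Solver has a winning strategy in $\G(P)$ that is computable in $G$.
\end{thm}
\begin{proof}
Let $\sigma$ be such a strategy and $I\in\dom P$. The play in which Solver follows $\sigma$ and Spoiler replies according to $I$ is the run of a process computable in $(G,I)$. Since $I$ fits this play, the play ends with an answer in $P(I)$. Lemma \ref{runs}(b) computes this answer uniformly in $I$.

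Conversely, suppose that $\lambda n.\{e\}(G,I,n)\in P(I)$ for all instances $I$. Solver carries out the evaluation of this real, one step per round and at the prescribed times. He asks Spoiler when he needs a value of $I$, answers when he evaluates the root, and otherwise plays a dummy round. After a breakdown he answers $0$, if there is a legal time. By Lemma \ref{eval}, this is a strategy. It is computable in $G$, as the evaluation so far can be recovered by recursion along the position. If $I$ fits the finished play, then the evaluation was the true one for $I$, so Solver answered with an element of $P(I)$.
\end{proof}
Any strategy is coded by a type two functional, so Theorem \ref{main}(a) follows. Taking $G$ to be $\exists^{2}$ or $\mathsf{S}^{2}_{k}$, we also get exact criteria for the oracles considered in \cite{San}.

\subsection{The far side of the abyss}\label{far}
We prove item (b) of Theorem \ref{main} in three steps. First of all, any winning strategy for Spoiler yields a reduction.

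\begin{thm}\label{reduce}
If Spoiler wins $\G(P)$, then $\Esc\leq P$.
\end{thm}
\begin{proof}
Let $\tau$ be a winning strategy. For each position $p$ reached by $\tau$, choose an instance $J_{p}$ that fits $p$, with $y\notin P(J_{p})$ if $p$ ends with the answer $y$. Let the type two functional $G$ code $\tau$ and the map $(p,x)\mapsto J_{p}(x)$.

Now let $(F,H_{F})$ be given. For $\alpha<\omega_{1}$, define a sequence of reals $X_{\alpha}$ as follows. Its $i$-th term is $\lambda n.\{i\}(F,n)$ if the evaluation of this real halts within $\alpha$ steps, and is $0$ otherwise. By Lemma \ref{runs}(d), $X_{\alpha}$ is computable from $F$ and any code for $\alpha$.

For each index $e$, we let Solver play against $\tau$, using the evaluation of $\lambda n.\{e\}(F,n)$ as his clock. If step $\alpha$ of this evaluation has time $q$, he names $q$ in round $\alpha$. If that step evaluates the root, he answers with its value; otherwise he asks $X_{\alpha}$. Let $p(e)$ be the position reached when the evaluation stops. By effective transfinite recursion, $F$, $G$, and any initial segment of the evaluation compute the corresponding initial segment of $p(e)$.

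We claim that $J_{p(e)}(x)$ is computable from $F$, $H_{F}$, $G$, $e$, and $x$. There are two cases.
\begin{itemize}
\item If $H_{F}(x)\neq0$, then $H_{F}(x)=F'$. Lemma \ref{runs}(c) gives the entire evaluation for $e$, and hence $p(e)$. Now $G$ provides $J_{p(e)}(x)$.
\item If $H_{F}(x)=0$, then Gandy selection gives $i$ with $x=\lambda n.\{i\}(F,n)$. Lemma~\ref{runs}(b) gives the evaluation for $i$, and hence a code for its length $\alpha$. Note that $x$ occurs in $X_{\alpha}$. Run the evaluation for $e$ for $\alpha+1$ steps. If it stops by then, we know $p(e)$ and apply $G$. If not, $x$ is asked in round $\alpha$ of $p(e)$. We compute the reply, which equals $J_{p(e)}(x)$ since $J_{p(e)}$ fits $p(e)$.
\end{itemize}

Given a realiser $\Psi$ of $P$, we can therefore compute the real $z$ with $(z)_{e}=\Psi(J_{p(e)})$ for all $e$. Suppose $z\in\sect(F)$. The recursion theorem provides $e$ such that $\lambda n.\{e\}(F,n)=(z)_{e}$. Then $p(e)$ ends with the answer $(z)_{e}$, so $(z)_{e}\notin P(J_{p(e)})$. This is impossible as $\Psi$ is a realiser. Hence $z\notin\sect(F)$, and we output $H_{F}(z)=F'$.
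\end{proof}

Secondly, the escape functional is itself on the far side.

\begin{thm}\label{escwin}
Spoiler wins $\G(\Esc)$. In particular, $\Esc$ is not tame.
\end{thm}
\begin{proof}
Spoiler builds $F$ so that every real mentioned by Solver is computable in $F$. She keeps a private history, whose part before round $\alpha$ is called $k_{\alpha}$.

Suppose that in round $\alpha$ Solver names the time $q_{\alpha}$ and makes the move $m_{\alpha}$, a question or an answer. Spoiler picks a real $w_{\alpha}$ such that no real asked in rounds $\leq\alpha$ is a history containing the entry $(q_{\alpha},\langle m_{\alpha},w_{\alpha}\rangle)$. This excludes only countably many choices. She adds this entry to her history and declares $F(k_{\alpha})$ to be a non-zero code for it. In her reply, the second component of the instance is always $0$. The first component is as declared at the $k_{\beta}$ for $\beta\leq\alpha$, and $0$ elsewhere.

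These replies never conflict. Indeed, for $\beta<\alpha$, the real $k_{\alpha}$ was not asked in round $\beta$, by the choice of $w_{\beta}$.

At the end of the play, let $F$ be $0$ wherever no value was declared. Reading $0$ as `stop', $F$ is a process whose run is the private history. By Lemma \ref{runs}(a), every $m_{\alpha}$ is in $\sect(F)$. Hence $H_{F}$ vanishes at all reals asked, and $(F,H_{F})$ fits the play. An answer, if there is one, lies in $\sect(F)$ and so differs from $F'$.
\end{proof}

Thirdly, Spoiler's wins pass upwards along arbitrary reductions. A reduction may call its oracle in a deeply nested way, whereas Spoiler faces a single opponent. The task is to isolate in advance one call on which she can rely.

\begin{thm}\label{transfer}
If $Q\leq P$ and Spoiler wins $\G(Q)$, then she wins $\G(P)$. The same holds for the loose games.
\end{thm}
\begin{proof}
Let $e$ and $G$ witness $Q\leq P$, and let $\tau$ win $\G(Q)$ for Spoiler. Calls now have numbers and reals as arguments, and they refer to $G$, to an instance $I$ of $Q$, and to a realiser $\Psi$ of $P$.

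A \emph{state} is a pair $s=(p,L)$. Here $p$ is a position of $\G(Q)$ reached by $\tau$, which has no answer and has a last time, written $t(s)$. The component $L$ is a countable well-ordered list of certificates for $P$ (Definition \ref{cert}). States are \emph{extended} by end-extending both components, not necessarily properly.

A \emph{world} of $(p,L)$ is a pair $(I,\Psi)$ such that $I$ fits $p$ and the realiser $\Psi$ obeys $L$. The latter means that $\Psi(J)=y$ whenever $(d,y)$ is the first member of $L$ with $d\subseteq J$. A world of an extension of $s$ is a world of $s$. Some realiser obeys any given list. So by \eqref{fit}, every state has a world, and so does the union of any countable increasing sequence of states.

A state \emph{settles} a call $c$ if $c$ converges, with one and the same value, in all its worlds. A pair $(s,c)$ is \emph{stuck} if $c$ converges in all worlds of $s$, but there is a rational $r>t(s)$ such that no extension $s'$ of $s$ with $t(s')<r$ settles $c$.

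\smallskip
\noindent\emph{Claim.} Suppose the calls $c_{0},c_{1},\dots$ converge in all worlds of $s$, and no $(s',c_{n})$ with $s'$ extending $s$ is stuck. Then for any rational $r>t(s)$, some extension $s'$ with $t(s')<r$ settles all $c_{n}$.

To see this, take rationals $t(s)<r_{0}<r_{1}<\dots$ with a rational limit $r'<r$. For $n=0,1,\dots$, extend the state to settle $c_{n}$ before time $r_{n}$, and then add a dummy round at time $r_{n}$. Take the union and add a dummy round at the legal time $r'$. This proves the claim.

\smallskip
\noindent\emph{Choosing a call.} There is a stuck pair. Otherwise, by the claim, some state $(p,L)$ settles all calls $\{e\}(\Psi,G,I,n)$. Their values form a real that lies in $Q(I)$ for every $I$ fitting $p$. Solver defeats $\tau$ by giving this answer, a contradiction.

Say that $(s',c')$ is \emph{below} $(s,c)$ if $s'$ extends $s$ and $c'$ is an immediate subcall of $c$ in all worlds of $s'$. There is no infinite descending sequence of stuck pairs. Indeed, in a world of the union of its states, a convergent call would have an infinite descending chain of subcalls. So fix a stuck pair $(s,c)$, with witness $r$, that has no stuck pair below it. At any extension of $s$, the claim now applies to any countably many calls that are immediate subcalls of $c$ in all worlds of that extension.

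Suppose $c$ is not an application of $\Psi$. Then it has countably many immediate subcalls, and the claim settles them before time $r$. For S4 and S5 we use the claim twice, as the second subcall depends on the value of the first. If $c$ applies $I$ to the real so obtained, we ask this real in one more round before time $r$. Now $c$ is settled, a contradiction.

Hence $c$ applies $\Psi$ to a functional $J$, where $J(x)(m)$ is the value of an immediate subcall $c_{x,m}$. The functional $J$ depends on the world, and belongs to $\dom P$ in every world of $s$.

\smallskip
\noindent\emph{The strategy.} Choose rationals $a_{q}<b_{q}$ in $(t(s),r)$, for $q\in\Q$, such that
\begin{equation}\label{gaps}
b_{q'}<a_{q}\ \text{ for } q'<q, \qquad\text{and}\qquad a_{q}=\sup\{b_{q'}:q'<q\}.
\end{equation}
For instance, take the bounded gaps of a middle-thirds Cantor set with rational end-points inside $(t(s),r)$; these gaps are ordered like $\Q$.

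While playing $\G(P)$, Spoiler maintains a state. She starts with $s$ and takes unions at limits. When Solver asks $(x_{n})_{n\in\N}$ at time $q$, she adds to her state a dummy round at time $a_{q}$. This is legal also at limit stages: if $q$ is the supremum of Solver's earlier times, then by \eqref{gaps}, $a_{q}$ is the supremum of the times in her state. She then uses the claim to settle all $c_{x_{n},m}$ before time $b_{q}$, and replies with the settled values $J(x_{n})$.

The union of her states during a play has a world, and the functional $J$ of that world fits the play. Thus she wins in case of a time-out.

Suppose instead that Solver answers $y$ at time $q$ and wins. Let $d$ be the partial function formed by the questions and replies. Then $(d,y)$ is a certificate. Add a dummy round at time $a_{q}$ to the state and append $(d,y)$ to its list, obtaining a list $L$. By the claim, settle before time $b_{q}$ all $c_{x,m}$ with $x$ in the domain of some member of $L$. In all worlds of the resulting state, $J$ extends $d$, and the first member of $L$ that $J$ extends is the same. As $L$ is an initial segment of the final list, $\Psi(J)$ is the same in all these worlds. So $c$ is settled before time $r$, a contradiction.

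The proof applies unchanged to the loose games.
\end{proof}

Theorems \ref{reduce}-\ref{transfer} together yield Theorem \ref{main}(b).

\subsection{The dichotomy and its limits}\label{limits}
By Theorem \ref{main}, the two alternatives in Theorem \ref{dich} exclude each other, and one of them holds \emph{if and only if} $\G(P)$ is determined. The following lemma therefore completes the proof of Theorem \ref{dich}.

\begin{lem}\label{det}
The games $\G(P)$ and $\G^{*}(P)$ are determined if $\CCD$ holds and $P$ is projective, or if $\DET$ holds and $P$ is definable.
\end{lem}
\begin{proof}
A move that is a real can be made in $\omega$ moves on $\N$, ignoring the opponent's digits. This gives the second case.

In the first case, Solver wins the finished play $p$ if and only if some formula $(\exists u_{1})(\forall u_{2})\cdots\theta(p,u_{1},\dots,u_{k})$ holds, with real quantifiers and $\theta$ Borel. Let the players choose the $u_{i}$ in $k$ extra moves after the play, with Solver choosing the existential ones. A winning strategy in this longer game restricts to a winning strategy in the original one.

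We present the longer game as a continuously coded one, with Solver as player I and one round for each real move. Solver must use as label a code for $(q,0)$ for his move at time $q$, for $(q,1)$ for the reply, and for $(i,2)$ for the $i$-th extra move. He loses if he breaks a rule, and rounds after the last extra move are ignored. The prescribed labels do not repeat, and the payoff is a Borel condition on the code of the play. So $\CCD$ applies.
\end{proof}

Next, we show that the hypotheses cannot be dropped. We use a familiar source of undetermined games, namely closed subsets of a stationary and co-stationary set.

\begin{thm}\label{stat}
Let $S\subseteq\omega_{1}$ be stationary and co-stationary. There is a single-valued problem $P_{S}$ with Borel instances, definable from $S$, such that $P_{S}$ is not tame and $\Esc\not\leq P_{S}$. If the set of codes for members of $S$ is projective, then so is $P_{S}$.
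\end{thm}
\begin{proof}
We code countable ordinals by non-zero reals. An instance $I$ is given by a non-empty countable $C\subseteq S$ that is closed in $\omega_{1}$, and a code $w_{\gamma}$ for each $\gamma\in C$. We put $I(x)=w_{\min(C\setminus\beta)}$ if $x$ codes some $\beta\leq\max C$, and $I(x)=0$ otherwise. The solution is the parity of the order type of $C$. The codes of any one countable ordinal form a Borel set, so $I$ is Borel, and the definability claims are clear. By Theorem \ref{main}, it remains to show that neither player wins $\G(P_{S})$.

Suppose $\tau$ wins for Spoiler. Take a countable $M\prec H(\theta)$, for $\theta$ large, with $\tau\in M$ and $\delta:=M\cap\omega_{1}\notin S$. Let $\beta_{0}<\beta_{1}<\dots$ be cofinal in $\delta$. At time $1-2^{-n}$, Solver asks a sequence in $M$ containing codes for all ordinals $\leq\beta_{n}$. Each finite position lies in $M$. If the reply for $\beta_{n}$ were $0$, the replies would determine $C$, and Solver would win by answering. So, by \eqref{fit}, that reply codes an ordinal in $[\beta_{n},\delta)$. After $\omega$ rounds, any fitting instance has $\delta\in C\subseteq S$. Hence no instance fits, contradicting \eqref{fit}.

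Now let $\sigma$ be a strategy for Solver, and fix codes $w_{\gamma}$ for all $\gamma<\omega_{1}$. As $S$ is stationary, some forcing extension contains a closed unbounded $D\subseteq S$ and no new $\omega$-sequences of ground model elements (\cite{BHK}). In this extension, let Spoiler play against $\sigma$, replying $w_{\min(D\setminus\beta)}$ to codes of $\beta$ and $0$ to other reals. All positions, including the finished play, are countable and so lie in the ground model. Let $\gamma<\gamma'$ be consecutive members of $D$ above all ordinals asked. The sets $D\cap(\gamma+1)$ and $D\cap(\gamma'+1)$ give two ground model instances that fit the play and have different solutions. So $\sigma$ loses this play.
\end{proof}

\begin{cor}
The dichotomy fails for some projective problem if $\omega_{1}=\omega_{1}^{L[a]}$ for a real $a$. If it holds for all definable problems, then $\omega_{1}$ is measurable in $\mathrm{HOD}$.
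\end{cor}
\begin{proof}
For limit $\alpha<\omega_{1}$, let $c_{\alpha}$ be the $L[a]$-least increasing $\omega$-sequence cofinal in $\alpha$. By the usual pressing-down argument (\cite[Ch.\ 8]{Jec}), there is $n$ such that the disjoint sets $\{\alpha:c_{\alpha}(n)=\xi\}$ are stationary for uncountably many $\xi$. Each of them is $\boldsymbol{\Sigma}^{1}_{2}$ in the codes, so Theorem \ref{stat} gives the first statement.

Under the second hypothesis, Theorem \ref{stat} shows that every ordinal definable subset of $\omega_{1}$ contains or avoids a closed unbounded set. The closed unbounded filter then restricts to a measure in $\mathrm{HOD}$.
\end{proof}

\subsection{Cantor realisers and the superjump}\label{cantor}
We compare $\Esc$ with known functionals. First of all, the following holds in $\ZFC$.

\begin{thm}\label{strict}
Spoiler wins $\G^{*}(\WCR)$, while Solver wins $\G^{*}(\SJ)$. Moreover, $\Esc\leq\SJ$ and $\Esc\leq\WCR$, but $\WCR\not\leq\SJ$. In particular, $\Esc$ is strictly below $\WCR$.
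\end{thm}
\begin{proof}
Fix an injection $\langle\cdot,\cdot\rangle:\Q\times\N\to\N$. If a real first occurs as the $n$-th term of a question at time $q$, Spoiler puts it into $A$ with $Y$-value $\langle q,n\rangle$. She treats an answer in the same way. After the play, she adds fresh reals to $A$ to take the unused values. This wins $\G^{*}(\WCR)$.

In $\G^{*}(\SJ)$, Solver lists all computations $\{e\}(F,n)$, viewed as computations of constant reals. He evaluates the $k$-th one until it halts or breaks down, with times rescaled into $(1-2^{-k},1-2^{-k-1}]$, asking for values of $F$ as needed. At time $1$ he knows $F'$ and answers. Theorem \ref{transfer} now gives $\WCR\not\leq\SJ$.

Clearly $\Esc\leq\SJ$. For $\Esc\leq\WCR$, let $\nu(x)$ be the index for $x\in\sect(F)$ provided by Gandy selection, and let $R$ be the range of the injection $\nu$. Given $F$ and $F'$, we can decide whether $n\in R$: check whether $\lambda m.\{n\}(F,m)$ converges and, if so, whether $\nu$ maps it to $n$. Put
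\[
A:=\sect(F)\cup\{n^{\frown}F':n\notin R\},
\]
and let $Y(x)$ be $\nu(x)$ on $\sect(F)$ and $x(0)$ elsewhere. Then $Y$ maps $A$ bijectively onto $\N$. Both $A$ and $Y$ are computable from $(F,H_{F})$, since $H_{F}(x)$ supplies $F'$ whenever $x\notin\sect(F)$. For any $z\notin A$, we have $H_{F}(z)=F'$.
\end{proof}

Secondly, under $\CH$ both games are governed by familiar functionals. In this case we fix an enumeration $(x_{\alpha})_{\alpha<\omega_{1}}$ of $\B$ without repetitions. We also fix a type two functional $W$ that provides $x_{\alpha}$ from any code for $\alpha$, and a code for $\alpha$ from $x_{\alpha}$.

\begin{thm}[$\CH$]\label{ch}
The functionals $\Esc$ and $\SJ$ have the same degree. For any problem $P$, Spoiler wins $\G^{*}(P)$ if and only if $\CR\leq P$.
\end{thm}
\begin{proof}
To show $\SJ\leq\Esc$, let $F$ be given and let $K$ be the join of $F$ and $W$. Since $K'$ uniformly computes $F'$, it suffices to compute $H_{K}$ from $K$. Given $x=x_{\gamma}$, obtain a code for $\gamma$ and run all evaluations relative to $K$ for $\gamma+1$ steps. If they all stop without performing step $\gamma$, then we know $K'$, and hence $H_{K}(x)$. Otherwise, Lemma \ref{runs}(a) shows that $\gamma$ has a code in $\sect(K)$. Then $x\in\sect(K)$, thanks to $W$, and $H_{K}(x)=0$.

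If $\CR\leq P$, then $\WCR\leq P$, so Spoiler wins $\G^{*}(P)$ by Theorems \ref{transfer} and \ref{strict}.

Conversely, let $\tau$ win $\G^{*}(P)$ for Spoiler, and choose instances $J_{p}$ as in the proof of Theorem \ref{reduce}. Given an instance $(A,Y)$ of $\CR$, let $\delta$ be least with $x_{\delta}\notin A$. The numbers $n_{\alpha}:=Y(x_{\alpha})$ for $\alpha<\delta$ are distinct. Following Kurepa's embedding of special trees into $\Q$, define the finite sums
\[
q_{\alpha}:=\sum\{2^{-n_{\beta}}:\beta\leq\alpha\text{ and }n_{\beta}\leq n_{\alpha}\}.
\]
These increase strictly. Indeed, let $\beta<\alpha$ and $m:=\min\{n_{\gamma}:\beta<\gamma\leq\alpha\}$. The term $2^{-m}$ occurs in $q_{\alpha}$ and not in $q_{\beta}$, while every larger term of $q_{\beta}$ occurs in $q_{\alpha}$.

For $k\in\N$, let $p(k)$ be the following position played against $\tau$. In round $\alpha<\delta$, Solver names $q_{\alpha}$ and asks $x_{\alpha}$, unless $n_{\alpha}=k$, in which case he ends the play with the answer $(x_{\alpha})_{k}$. We can compute $J_{p(k)}(x_{\gamma})$ by recursion along a code for $\gamma+1$: either $p(k)$ is complete by round $\gamma$, or $x_{\gamma}$ is asked in that round.

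So a realiser $\Psi$ of $P$ yields $z$ with $(z)_{k}=\Psi(J_{p(k)})$ for all $k$. For $\alpha<\delta$ and $k=n_{\alpha}$, we have $(x_{\alpha})_{k}\notin P(J_{p(k)})$, and hence $z\neq x_{\alpha}$. Thus $z=x_{\gamma}$ for some $\gamma\geq\delta$. A search through $\{x_{\alpha}:\alpha\leq\gamma\}$ now finds a real outside $A$.
\end{proof}

Combining this with Theorem \ref{dich} and Lemma \ref{det}, we obtain two gaps.
\begin{cor}[$\CH+\CCD$]
For projective $P$, either $P$ is tame or $\SJ\leq P$. Also, either Solver wins $\G^{*}(P)$ or $\CR\leq P$. In both cases the alternatives are exclusive.
\end{cor}

\subsection{Well-ordering the degrees}\label{wo}
For total functionals, the existence of a least non-tame degree extends to a description of the whole ordering. The proof adapts Wadge's game (\cite{Wad}) and the simultaneous plays of the Martin-Monk argument. Where the latter uses Baire category, we use the pattern of Yablo's paradox (\cite{Yab}).

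\begin{thm}[$\CH+\DET$]
The degrees of the total type three functionals that are definable over $V_{\omega+\omega}$ from a real are well-ordered by $\leq$. The least degree consists of the tame functionals, and the next is that of the superjump.
\end{thm}
\begin{proof}
By coding graphs, we may work with sets of type two functionals. For such sets $A$ and $B$, consider the following game $\mathcal{W}(A,B)$ of length $\omega_{1}$. In round $\alpha$, player I names a real $u_{\alpha}$, and II lists a countable set of reals $U_{\alpha}\ni u_{\alpha}$. Then I assigns values $F(x)$ to the reals $x\in U_{\alpha}$ not listed before, after which II assigns values $F^{*}(x)$ to the same reals. Player I wins if
\[
\textstyle\bigcup_{\alpha}U_{\alpha}=\B \quad\text{and}\quad (F\in A\leftrightarrow F^{*}\notin B).
\]
By $\DET$, this game is determined whenever $A$ and $B$ are definable.

Suppose II has a winning strategy. Given $F$, let I name $x_{\alpha}$ in round $\alpha$ and copy the values of $F$. The resulting $F^{*}$ is total, with $F\in A\leftrightarrow F^{*}\in B$. The value $F^{*}(x_{\gamma})$ is assigned by round $\gamma$. So effective transfinite recursion computes $F^{*}$ from $F$, $W$, and the strategy, which is a type two functional on codes of positions. Hence $A\leq B$. If I has a winning strategy, let II list $\{u_{\alpha},x_{\alpha}\}$ and copy a given $F^{*}$. In the same way we get $B\leq A$. So the ordering is linear.

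Suppose now that $A_{0}>A_{1}>\dots$ is strictly descending. One real codes definitions of all $A_{n}$, so the sets
\[
B_{n}:=\{\langle F_{m}\rangle_{m>n}:(\exists m>n)(F_{m}\in A_{m})\}
\]
are definable, where sequences of functionals are coded pointwise. Packing countably many indices and oracles into one, we get $B_{n}\leq A_{n+1}$. So $A_{n}\not\leq B_{n}$, and I has a winning strategy $\sigma_{n}$ in $\mathcal{W}(A_{n},B_{n})$.

We play against all $\sigma_{n}$ at once. In round $\alpha$, each $\sigma_{n}$ names a real $u_{\alpha}^{n}$, and in every game we list $\{x_{\alpha}\}\cup\{u_{\alpha}^{n}:n\in\N\}$. Each $\sigma_{n}$ then assigns values $F_{n}(x)$ to the new reals. In the $n$-th game we respond with $\langle F_{m}(x)\rangle_{m>n}$. As every $\sigma_{n}$ wins,
\[
F_{n}\in A_{n}\leftrightarrow(\forall m>n)(F_{m}\notin A_{m})\qquad\text{for all } n.
\]
If $F_{n}\in A_{n}$, then the right-hand side also holds for $n+1$, so $F_{n+1}\in A_{n+1}$, a contradiction. Thus $F_{n}\notin A_{n}$ for all $n$, which contradicts the equivalence for $n=0$.

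The final sentence follows from Theorems \ref{dich} and \ref{ch}.
\end{proof}

Finally, we return to the examples from which we started.
\begin{rem}[The abyss explained]
Sanders' informal criterion in \cite{San} is that a function on the near side can be approximated from its values on $\Q$. In our terms, this is the case where Solver needs a single question. For the supremum of a quasi-continuous function, he asks the rationals and then answers. By Theorem \ref{solver}, the exact criterion allows him any transfinite series of questions that can be timed by a continuous rational clock.

On the far side, the strategies are often just as short. For the supremum of a cliquish, upper semi-continuous, or bounded variation function, Spoiler always replies $0$. Both the zero function and the characteristic function of a point not asked then fit the play. For finding a point of continuity in these classes, she gives the value $2^{-\langle q,n\rangle}$ to a point first mentioned in place $n$ at time $q$, and $0$ to points never mentioned. The resulting function lies in all three classes and is discontinuous at every point mentioned. By Theorem \ref{main}(a) and Lemma \ref{det}, under $\CCD$ \emph{every} projective problem that is not tame is so because of a strategy for Spoiler.

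The relation $\leq$ allows a type two oracle, so our dichotomy does not address the finer classification of hard problems modulo $\exists^{2}$ alone. We also leave open the exact consistency strength of the dichotomy. For definable problems, it lies between a measurable cardinal and the hypothesis for $\DET$ in Section \ref{axioms}.
\end{rem}

\end{document}
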